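\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\MSb}{\overline{\rm MS}}
\newcommand{\mbar}{\overline{m}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\dd}{{\rm d}}
\newcommand{\Nf}{N_{\rm f}}
\newcommand{\GP}{G_{\rm P}}
\newcommand{\GA}{G_{\rm A}}
\newcommand{\ZP}{Z_{\rm P}}
\newcommand{\ZA}{Z_{\rm A}}

\begin{document}
\title{Finite-size scaling for the strange quark mass\\ with five-loop matching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a finite-volume renormalization scheme for the strange quark mass in three-flavour QCD whose conversion to the $\MSb$ scheme is known through order $\alpha_s^4$. The Schr\"odinger functional schemes in use today are matched at order $\alpha_s$. The mass is defined by a ratio of pseudo-scalar and axial correlators, averaged over a sphere of radius $r$ in a twisted box of size $L$. For $(r/L)^2={\rm O}(\alpha_s)$ only two finite-size terms enter the matching, and we derive both in closed form. The work is analytical. It improves the renormalization of the mass and gives no new numerical value for it.
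\end{abstract}

\section{Introduction}

With $\Nf=3$ light flavours, QCD has the Euclidean Lagrange density
\begin{equation}
{\cal L}=\frac{1}{4g^2}F^a_{\mu\nu}F^a_{\mu\nu}+\sum_{q=u,d,s}\bar q\,(\gamma_\mu D_\mu+m_q)\,q ,
\label{L}
\end{equation}
where $D_\mu=\partial_\mu+A^a_\mu t^a$ and $\tr t^at^b=-\delta^{ab}/2$. Its parameters can be traded for the $\Lambda$ parameter and the renormalization group invariant (RGI) masses $M_q$. These are fixed by hadronic input but defined at asymptotically high energy. Recursive finite-size scaling \cite{LWW} bridges the two regimes by halving the size of a box until perturbation theory applies.

In this way the ALPHA Collaboration obtained $\mbar_s^{\MSb}(2\,{\rm GeV})=97(22)$~MeV with two dynamical flavours, as reported by Knechtli \cite{FK}. The running has since been computed with $\Nf=3$ to about 1\% \cite{CAMPOS}, and it underlies current results for light and heavy quarks \cite{BRUNO,NEW}. Other methods now reach a few per mille for the strange quark mass \cite{HPQCD}.

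One ingredient of the finite-size method has not changed since 1998. The mass is renormalized in the Schr\"odinger functional (SF), where its anomalous dimension is known only to two loops \cite{SW}. The conversion to $M_s$ therefore has an unknown term of relative order $\alpha_s^2$. In practice this term is constrained by fits and suppressed by running up to the electroweak scale \cite{CAMPOS}.

Much more is known in infinite volume. The position-space (X-space) scheme \cite{GIM} has been matched to $\MSb$ through order $\alpha_s^4$ by Chetyrkin and Maier \cite{CM}. Cichy, Jansen and Korcyl \cite{CJK} combined it with step scaling in quenched QCD, and theirs is the work closest to ours. They used the infinite-volume matching and checked numerically that the box was large enough. The effect of the box is a serious constraint: in their set-up it changes the free correlator by about 0.5\% at $|x|=L/4$ and by more than 50\% at $|x|=L/2$.

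In this article we include the box in the matching. We choose the boundary conditions and the observable so that the largest finite-size terms vanish, and we compute the next two. The outcome, Eq.~(\ref{final}), lowers the perturbative remainder of a finite-size computation from ${\rm O}(\alpha_s^2)$ to ${\rm O}(\alpha_s^5)$, up to logarithms. To our knowledge, no finite-volume scheme for the quark mass has previously been matched beyond order $\alpha_s$.

We rely on two standard premises. The operator product expansion (OPE) holds order by order, with coefficients independent of the boundary conditions \cite{OPE}. The weak-coupling and short-distance expansions are asymptotic in a small box without zero modes.

\section{The strange quark mass from a twisted box}

Let $(m_s)_{\rm lat}$ be the bare current quark mass, determined from the PCAC relation in a large volume. The renormalized mass is $\mbar_s=(m_s)_{\rm lat}\ZA/\ZP$, where $\ZA$ and $\ZP$ renormalize the non-singlet axial current and pseudo-scalar density. Write $a_s=\alpha_{\MSb}(\mu)/\pi=g^2/(4\pi^2)$. The five-loop renormalization group functions \cite{BCK} give, for $\Nf=3$,
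\begin{align}
\mbar_s^{\MSb}(\mu)&=M_s\,(9a_s/2)^{4/9}\,C(a_s), \label{RGI}\\
C(a_s)&=1+0.895\,a_s+1.371\,a_s^2+1.952\,a_s^3+9.41\,a_s^4+{\rm O}(a_s^5).\nonumber
\end{align}
Our task is to determine $\ZA/\ZP$ in a finite box to the same order.

\paragraph{The box.}
We use 't~Hooft's twisted boundary conditions \cite{TWIST}. Following Parisi \cite{PARISI}, the colour twist of the quarks is compensated by a flavour twist. The three massless quarks form a $3\times3$ matrix $\psi$, with rows for colour and columns for flavour, and we impose
\begin{equation}
A_\nu(x+Le_\mu)=\Gamma_\mu A_\nu(x)\Gamma_\mu^{-1},\qquad
\psi(x+Le_\mu)=-\Gamma_\mu\psi(x)\Gamma_\mu^{-1}.
\end{equation}
Here $\Gamma_1={\rm diag}(1,\omega,\omega^2)$ with $\omega=e^{2\pi i/3}$, $\Gamma_2$ is the cyclic permutation matrix, $\Gamma_3=\Gamma_1\Gamma_2$ and $\Gamma_4=\Gamma_1\Gamma_2^{-1}$.

For $n\in\mathbb Z^4$ let $\Gamma(n)=\Gamma_1^{n_1}\cdots\Gamma_4^{n_4}$. This matrix is central if
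\begin{equation}
n_1+n_3+n_4\equiv n_2+n_3-n_4\equiv0\pmod 3,
\end{equation}
and traceless otherwise. The solutions form a sublattice $K$ of index 9, with basis
\begin{equation}
f_1=(1,1,-1,0),\quad f_2=(1,-1,0,-1),\quad f_3=(1,0,1,1),\quad f_4=(0,1,1,-1).
\end{equation}
Since $f_i\cdot f_j=3\delta_{ij}$, the lattice $K$ is a rotated copy of $\sqrt3\,\mathbb Z^4$. The other eight cosets are $e+K$ with $e=\pm e_\mu$. In the basis $f_i$, each such $e$ has three coordinates $\pm1/3$ and one zero; for example, $e_1=(f_1+f_2+f_3)/3$. Signed permutations of the $f_i$ therefore map these eight cosets isometrically onto each other. The smallest momentum of a free quark or gluon is $2\pi/(\sqrt3L)$, so there are no zero modes.

There are nine inequivalent classical vacua. Indeed, the holonomies of a flat field in directions 1 and 2 can be conjugated to $\Gamma_1$ and $\Gamma_2$ \cite{TWIST}. The other two are then $z\Gamma_3$ and $z'\Gamma_4$, with $z^3=z'^3=1$. All nine vacua have weights of the same order in $g$, so we must select one.

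Let $\ell_i$ be one third of the volume-averaged trace of the Wilson line from $x$ to $x+Lf_i$, evaluated at a gradient flow time proportional to $L^2$ \cite{FLOW}. In the vacua the $\ell_i$ are cube roots of unity, and $\ell_1=\ell_2=1$ only for $z=z'=1$. As part of the definition of the scheme we restrict the functional integral to ${\rm Re}\,\ell_i>0$ for all $i$. This plays the same role as the projection to zero topological charge in Ref.~\cite{CAMPOS}. Its only effect in perturbation theory is that we expand around $A_\mu=0$.

\paragraph{The renormalized mass.}
We add two massless valence triplets $\psi$ and $\psi'$ with the same boundary conditions. The densities $\bar\psi_i\gamma_5\psi'_j$ and currents $\bar\psi_i\gamma_\mu\gamma_5\psi'_j$ are non-singlet and renormalize with $\ZP$ and $\ZA$. Summed over the flavours $i,j$, their two-point functions are proportional to
\begin{equation}
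\GP(x)=\langle\tr SS^\dagger\rangle,\qquad
\GA(x)=-\tfrac12\langle\tr\gamma_\mu S\gamma_\mu S^\dagger\rangle .
\end{equation}
Here $S=S(x,0)$ is one third of the flavour trace of the quark propagator, and $\tr$ runs over spin and colour. Denoting the average over the sphere $|x|=r$ by a bar, we define
\begin{equation}
\hat m_s(r,L)=(m_s)_{\rm lat}\left[\,\overline{\GP}(r)\big/\overline{\GA}(r)\right]^{1/2},
\qquad c\equiv r/L\le\tfrac12 ,
\label{mhat}
\end{equation}
with bare correlators on the right. All renormalization factors cancel in this combination, so no separate determination of $\ZA$ is needed.

On the lattice the sphere average can be taken as proposed by Tomii and Christ \cite{TC}. The box has no boundary and the quarks are massless, so the correlators are automatically O($a$) improved even with Wilson quarks \cite{AUTO}.

In terms of $\MSb$ quantities at $\mu=2e^{-\gamma_{\rm E}}/r$, Eq.~(\ref{mhat}) reads
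\begin{equation}
\hat m_s=\mbar_s^{\MSb}(\mu)\,\left[R_\infty(a_s)\,(1+\delta)\right]^{1/2}.
\label{match}
\end{equation}
This defines the finite-size correction $\delta$. The infinite-volume ratio is known analytically from Eqs.~(26) and (27) of Ref.~\cite{CM}. Taking the trace of their vector correlator, one has for $\Nf=3$
\begin{equation}
R_\infty=\frac{1+0.67\,a_s-16.3\,a_s^2-31\,a_s^3+497\,a_s^4}{1+a_s-4.0\,a_s^2-1.9\,a_s^3+94\,a_s^4}+{\rm O}(a_s^5).
\label{Rinf}
\end{equation}

\paragraph{Which finite-size terms occur.}
The free propagator is the sum over images
\begin{equation}
\sum_{n\in\mathbb Z^4}(-1)^{n^2}\,U(n)^{-1}\,\frac{\gamma_\mu(x+nL)_\mu}{2\pi^2|x+nL|^4},
\qquad U(n)=\Gamma(n)\otimes\Gamma(n)^*,
\label{images}
\end{equation}
where the second factor of $U$ acts on flavour. Sums of this type are defined by analytic continuation in the exponent.

In any gauge field, the flavour trace keeps only the images with $n\in K$. Thus $S$ is the propagator of one ordinary colour triplet, antiperiodic on the covering torus $\mathbb R^4/LK$. Quarks on a cover of a twisted box are familiar from large-$N$ reduction \cite{GAO}. At tree level $S=\gamma_\mu s_\mu(x)$, where $s_\mu$ is odd and is the sum of $x_\mu/(2\pi^2|x|^4)$ and a regular part.

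The regular part is divergence-free, so its interference with the singular part vanishes in the sphere average. It is also odd, hence ${\rm O}(r/L^4)$. At tree level we therefore have
\begin{equation}
\overline{\GP}=\overline{\GA}=\frac{3}{\pi^4r^6}\left[1+{\rm O}(c^8)\right].
\label{tree}
\end{equation}

The massless propagator anticommutes with $\gamma_5$. We may write $S=V+W$, where $V$ is a combination of the $\gamma_\alpha$ and $W$ of the antisymmetrized products $\gamma_{\alpha\mu\nu}$. In four dimensions $\gamma_\mu V\gamma_\mu=-2V$ and $\gamma_\mu W\gamma_\mu=2W$. For the bare correlators this gives
\begin{equation}
\GP-\GA=2\,\langle\tr WW^\dagger\rangle ,
\label{diff}
\end{equation}
which is the algebra behind the Weingarten inequality \cite{WEIN}. Since $W=0$ for free quarks, $\delta$ vanishes at tree level for every $c$.

Now apply the OPE. The sphere average keeps only O(4) scalars, and total derivatives drop out by translation invariance. The products of currents are invariant under $\psi\to\gamma_5\psi$, $\bar\psi\to-\bar\psi\gamma_5$, applied to all quarks. Scalars with this invariance have even dimension $d$, and there is no gauge-invariant one with $d=2$. Each contributes a term of order $c^d$, so
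\begin{equation}
\delta=\sum_{d=4,6,\dots}\ \sum_{n\ge1}a_s^n\,c^d\,p_{n,d}(\ln c).
\label{struct}
\end{equation}
By the renormalization group, $p_{n,d}$ is a polynomial of degree at most $n$.

For $c^2={\rm O}(a_s)$, a term is of order $a_s^{n+d/2}$ up to logarithms. Only $p_{1,4}$, $p_{2,4}$ and $p_{1,6}$ have $n+d/2<5$. We shall show that
\begin{equation}
p_{1,4}=0,\qquad p_{2,4}=-\frac{\ln^22}{6},\qquad p_{1,6}=-\frac23\,\xi^2,
\qquad \xi=\frac{\Gamma(1/3)^6}{2^{17/3}\pi^2}=0.7373 .
\label{claim}
\end{equation}

Both calculations start from the first-order expression
\begin{equation}
W(x)=-\gamma_{\alpha\nu\beta}\int\dd^4y\;s_\alpha(x-y)\,A_\nu(y)\,s_\beta(y),
\label{W}
\end{equation}
with $y$ running over the cover. Its singular part is the same as in infinite volume. There $s_\alpha=-\partial_\alpha\Delta$ with $\Delta=1/(4\pi^2x^2)$, and $\Delta*\Delta=-\ln x^2/(16\pi^2)$ up to a constant. An integration by parts gives the familiar result \cite{SVZ}
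\begin{equation}
W_{\rm hard}(x)=\frac{x_\alpha\gamma_{\alpha\mu\nu}F_{\mu\nu}(0)}{16\pi^2x^2}+\dots
\label{Whard}
\end{equation}
The next term is of order $r^0$ and linear in $D_\rho F_{\mu\nu}$. Its sphere average can only be proportional to $\gamma_{\alpha\mu\nu}D_\alpha F_{\mu\nu}$, which vanishes by the Bianchi identity.

\paragraph{The term of order $c^4$.}
Apart from operators that vanish by the field equations, the only scalar with $d=4$ is $F^a_{\mu\nu}F^a_{\mu\nu}$. The sphere average of $\tr W_{\rm hard}W_{\rm hard}^\dagger$ equals $F^a_{\mu\nu}F^a_{\mu\nu}/(128\pi^4r^2)$. By Eqs.~(\ref{tree}) and (\ref{diff}),
\begin{equation}
\delta\big|_{d=4}=\frac{r^4}{192}\,\langle F^a_{\mu\nu}F^a_{\mu\nu}\rangle\,[1+{\rm O}(a_s)] .
\label{d4}
\end{equation}
This agrees with the known coefficients $\pm1/384$ in the pseudo-scalar and vector channels \cite{SVZ}.

As in thermal applications of the OPE \cite{CH}, the expectation value follows from the free energy density $\Phi=-L^{-4}\ln{\cal Z}$. We use dimensional regularization. Differentiating with respect to $g^2$ gives
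\[
\langle F^a_{\mu\nu}F^a_{\mu\nu}\rangle=-4g^4\,\partial\Phi/\partial g^2 .
\]
There are no zero modes, so the one-loop term of $\Phi$ does not depend on $g$. Hence $p_{1,4}=0$, and the leading contribution is $-4g^2\Phi_2$, where $\Phi_2$ is the two-loop term.

To compute $\Phi_2$, expand the fields in the matrices $\Gamma_1^{k_1}\Gamma_2^{k_2}$ with $k\in\mathbb Z_3^2$. Gluons have $k\neq0$, while quarks have all nine values. Under translation by $nL$, the component $k$ is multiplied by a character $\chi_k(n)$ of $\mathbb Z^4/K$, with an extra sign $(-1)^{n^2}$ for quarks. The scalar propagators at coincident points are
\begin{equation}
\Delta_k=\sum_{n\ne0}\frac{\chi_k(n)}{4\pi^2L^2n^2},\qquad
\tilde\Delta_k=\sum_{n\ne0}\frac{(-1)^{n^2}\chi_k(n)}{4\pi^2L^2n^2}.
\end{equation}

Jacobi's four-square theorem gives
\begin{align}
Z_+(s)&=\sum_{n\neq0}|n|^{-2s}=8(1-4^{1-s})\,\zeta(s)\zeta(s-1),\\
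Z_-(s)&=\sum_{n\neq0}(-1)^{n^2}|n|^{-2s}=-8(1-2^{1-s})(1-2^{2-s})\,\zeta(s)\zeta(s-1).
\end{align}
Thus $Z_+(1)=-8\ln2$ and $Z_-(1)=-4\ln2$. At $s=1$ the sublattice $K$ contributes $1/3$ of either sum, and each of the other eight cosets contributes $1/12$. For $k\ne0$ the values of $\chi_k$ on these eight cosets add up to $-1$, which leaves the fraction $1/3-1/12=1/4$. With $\lambda=\ln2/(4\pi^2L^2)$ we obtain
\begin{equation}
\Delta_k=-2\lambda,\quad\tilde\Delta_k=-\lambda\quad(k\ne0),\qquad\tilde\Delta_0=-4\lambda .
\label{tad}
\end{equation}

In Feynman gauge the numerator of each two-loop vacuum diagram with three lines is a combination of $p^2$, $q^2$ and $(p+q)^2$. One propagator therefore cancels and the momentum sums factorize, as they do at finite temperature \cite{AZ}. One-particle reducible diagrams are absent because no gluon has zero momentum. In $D$ dimensions the four-gluon, three-gluon and ghost diagrams have weights $D(D-1)/4$, $-3(D-1)/4$ and $1/4$, which add up to $(D-2)^2/4$. Including the quark diagram,
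\begin{equation}
\begin{split}
\frac{\Phi_2}{g^2}={}&\frac{(D-2)^2}{4}\sum_{k,l\ne0}|f_{kl}|^2\Delta_k\Delta_l\\
&+(D-2)\sum_{j}\sum_{k\ne0}|t_{jk}|^2
\left(\tilde\Delta_j\tilde\Delta_{j+k}-2\Delta_k\tilde\Delta_j\right).
\end{split}
\label{Phi2}
\end{equation}
Here $f_{kl}$ and $t_{jk}$ are the structure constants and the quark--gluon couplings. As a check on the normalization, the thermal values $\Delta=T^2/12$ and $\tilde\Delta=-T^2/24$ reproduce the known result $g^2T^4(1+5\Nf/12)/6$.

The normalized generators are $\Gamma_1^{k_1}\Gamma_2^{k_2}/\sqrt6$, so $\sum_{k,l}|f_{kl}|^2=24$ and $|t_{jk}|^2=1/6$. From Eq.~(\ref{tad}), $\sum_j\tilde\Delta_j=-12\lambda$ and $\sum_j\tilde\Delta_j^2=24\lambda^2$. At $D=4$,
\begin{equation}
\Phi_2/g^2=96\lambda^2+\tfrac13\,(144-24-384)\,\lambda^2=8\lambda^2 .
\end{equation}
This is finite, and renormalization affects only higher orders. Since $g^2\lambda=a_s\ln2/L^2$,
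\begin{equation}
\langle F^a_{\mu\nu}F^a_{\mu\nu}\rangle=-32\,a_s^2\,\frac{\ln^22}{L^4}+{\rm O}(a_s^3).
\end{equation}
Inserting this in Eq.~(\ref{d4}) gives the value of $p_{2,4}$ in Eq.~(\ref{claim}).

\paragraph{The term of order $a_sc^6$.}
At this order there is a single gluon propagator. It can be given a Pauli--Villars regulator, so four-dimensional Dirac algebra and Eq.~(\ref{diff}) apply. The counterterm of $\ZP$ multiplies the tree-level correlator, which has no $c^6$ term by Eq.~(\ref{tree}). The operators with $d=6$ in Eq.~(\ref{diff}) fall into three classes.

\begin{enumerate}
\item \emph{Both valence lines are hard.} The operators are $F^3$ and $(D_\nu F_{\mu\nu})^2$, the latter reducing to four-quark operators by the field equation. Their expectation values are ${\rm O}(g^4)$, so they do not contribute.

\item \emph{Both valence lines are soft.} The operators are products of a flavour-singlet bilinear in $\psi$ and one in $\psi'$. Their tree-level expectation values vanish, because the regular part of $s_\mu$ is zero at the origin. Only the leading OPE coefficient therefore matters. It multiplies the square of the regular part of $W$ at $x=0$. To first order in $A_\nu$ this part vanishes as well, since the integrand of Eq.~(\ref{W}) becomes $\gamma_{\alpha\nu\beta}s_\alpha(y)s_\beta(y)A_\nu(y)=0$.

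\item \emph{One line is hard and the other is soft.} This class contributes, and we now evaluate it.
\end{enumerate}

In the gauge $x_\mu A_\mu=0$ the soft line is
\[
\tfrac13\sum_i\,(\psi_i+x_\rho D_\rho\psi_i+\dots)\,\bar\psi_i ,
\]
with all fields at the origin. We insert it in Eq.~(\ref{diff}) together with Eq.~(\ref{Whard}). There are two cross terms, and the sphere average replaces $x_\alpha x_\rho/x^2$ by $\delta_{\alpha\rho}/4$. The subleading term of $W_{\rm hard}$ averages to zero, as noted above. The result is
\begin{equation}
(\overline{\GP}-\overline{\GA})\big|_{d=6}=-\frac{\langle X\rangle}{48\pi^2},\qquad
X=\sum_i\bar\psi_i\,\gamma_{\alpha\mu\nu}F_{\mu\nu}D_\alpha\psi_i .
\label{X}
\end{equation}

By the Dirac equation, $X=-2\bar\psi\gamma_\mu F_{\mu\nu}D_\nu\psi$. Alternatively, we can first integrate by parts using the Bianchi identity, which gives $X=-2(D_\nu\bar\psi)\gamma_\mu F_{\mu\nu}\psi$. Averaging the two forms and dropping a total derivative,
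\begin{equation}
X=\bar\psi\gamma_\mu(D_\nu F_{\mu\nu})\psi=-g^2\,(\bar\psi\gamma_\mu t^a\psi)\,J^a_\mu .
\end{equation}
In the last step we used the gluon field equation of Eq.~(\ref{L}), where $J^a_\mu$ is the colour current of all quark fields.

The currents have zero expectation value, so only the exchange contraction remains. It gives $\langle X\rangle=g^2\,{\rm Tr}(\gamma_\mu t^aH\gamma_\mu t^aH)$, where Tr includes flavour and $H$ is the regular part of Eq.~(\ref{images}) at $x=0$:
\begin{equation}
H=\sum_{e=\pm e_\mu}U(e)^{-1}\gamma_\nu h_\nu(e),\qquad
h(e)=\frac{1}{2\pi^2L^3}\sum_{n\in e+K}(-1)^{n^2}\frac{n}{|n|^4}.
\end{equation}
By the symmetries of $K$, the vector $h(e)$ is parallel to $e$ and its length $h$ is the same for all $e$.

The flavour trace pairs $e$ with $-e$ and gives 3. For a traceless matrix $\Gamma$ one has $t^a\Gamma t^a=\Gamma/6$, so the colour trace gives $1/2$. The Dirac trace gives $8h^2$. Summing over the eight values of $e$,
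\begin{equation}
\langle X\rangle=96\,g^2h^2,\qquad
(\overline{\GP}-\overline{\GA})\big|_{d=6}=-\frac{2g^2h^2}{\pi^2}.
\label{d6}
\end{equation}

Equation (\ref{d6}) can be checked on the cover without using operators. Away from the origin, the expansion of Eq.~(\ref{W}) gives
\[
W_{\rm soft}=-x_\rho\gamma_{\alpha\nu\beta}\int\dd^4y\,(\partial_\rho s_\alpha)\,s_\beta A_\nu .
\]
The colour-traced gluon propagator $\cal D$ satisfies
\[
-\partial^2{\cal D}(y)=\tfrac12g^2\sum_nw_n\,\delta(y-nL),
\]
with $w_n=8$ on $K$ and $w_n=-1$ elsewhere. Since $s_\mu$ has zero curl and divergence away from the origin, the sphere average of $\langle\tr W_{\rm hard}W_{\rm soft}^\dagger\rangle$ becomes $(8\pi^2)^{-1}\int s^2\,(-\partial^2{\cal D})$. The origin gives no finite term, by Eq.~(\ref{tree}). The other eight sources have $s^2=h^2$ and give $-g^2h^2/(2\pi^2)$. Four times this is Eq.~(\ref{d6}).

It remains to evaluate $h$. The vectors of $e_1+K$ are $n=\sum_{i\le3}(m_i+\frac13)f_i+m_4f_4$ with integer $m_i$. They satisfy
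\[
n^2=\tfrac13\sum_{i\le3}(3m_i+1)^2+3m_4^2,\qquad
n\cdot e_1=\tfrac13\sum_{i\le3}(3m_i+1),
\]
and $(-1)^{n^2}=-(-1)^{m_1+m_2+m_3+m_4}$. Let $q=e^{2\pi i\tau}$, and write $\eta_k=\eta(k\tau)$ for Dedekind's function. The quintuple and triple product identities \cite{LO} state that
\begin{gather*}
\sum_m(-1)^m(3m+1)\,q^{(3m+1)^2/3}=\frac{\eta_2^5}{\eta_1^2},\\
\sum_m(-1)^mq^{(3m+1)^2/3}=\frac{\eta_1\eta_6^2}{\eta_2\eta_3},\qquad
\sum_m(-1)^mq^{3m^2}=\frac{\eta_3^2}{\eta_6}.
\end{gather*}
Multiplying the first series by the square of the second and by the third, we find
\begin{equation}
-\sum_{n\in e_1+K}(-1)^{n^2}(n\cdot e_1)\,q^{n^2}=\eta_2^3\eta_6^3=q-3q^3+2q^7+\dots
\end{equation}
Hence $2\pi^2L^3h$ is the $L$-series of $\eta_2^3\eta_6^3$ at $s=2$. Rogers, Wan and Zucker \cite{RWZ} proved that this value is the number $\xi$ of Eq.~(\ref{claim}). Dividing Eq.~(\ref{d6}) by $3/(\pi^4r^6)$ gives $-\frac23\xi^2a_sc^6$. This completes the derivation of Eq.~(\ref{claim}).

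\paragraph{From the hadronic scale to the RGI mass.}
The recursion runs as usual. We take boxes $L_k=2^{-k}L_0$ and radii $r_k=c_kL_k$, with $c_k^2$ proportional to a running coupling at the scale $1/L_k$. The ratio
\[
\sigma_k=\hat m_s(r_k,L_k)/\hat m_s(r_{k-1},L_{k-1})
\]
is measured on two lattices with the same bare parameters. It does not depend on $(m_s)_{\rm lat}$, and it is extrapolated to the continuum separately for each $k$. Hadronic input enters only through $\hat m_s(r_0,L_0)$ and the physical value of $L_0$.

After $N$ steps, Eqs.~(\ref{RGI}), (\ref{match}) and (\ref{claim}) give our main result,
\begin{equation}
\boxed{
\begin{aligned}
M_s={}&\frac{\hat m_s(r_0,L_0)\,\sigma_1\cdots\sigma_N}{(9a_s/2)^{4/9}\,C(a_s)\,R_\infty(a_s)^{1/2}}\\
&\times\left[1+\frac{\xi^2}{3}\,a_sc^6+\frac{\ln^22}{12}\,a_s^2c^4+{\rm O}(a_s^5\ln^3a_s)\right].
\end{aligned}}
\label{final}
\end{equation}
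Here $a_s$ is taken at $\mu=2e^{-\gamma_{\rm E}}/r_N$, and $c=c_N$ satisfies $c^2={\rm O}(a_s)$. The two coefficients are $0.1812$ and $0.0400$. Without the factor $(9a_s/2)^{4/9}C(a_s)$, the same formula gives $\mbar_s^{\MSb}(\mu)$. Since the conversion is known through $a_s^4$, the anomalous dimension of $\hat m_s$ is known through five loops.

Equation (\ref{final}) treats $a_s$ as given. It can also be obtained from the same correlators, through
\begin{equation}
u\equiv\frac12\,\frac{\partial\ln\hat m_s}{\partial\ln r}\bigg|_L
=u_\infty(a_s)-\xi^2a_sc^6-\frac{\ln^22}{6}\,a_s^2c^4+\dots
\end{equation}
The series $u_\infty=a_s+\dots$ is fixed through $a_s^5$ by Eqs.~(\ref{RGI}) and (\ref{Rinf}). The omitted finite-size terms again have $n+d/2\ge5$.

For $c^2\propto a_s$ this determines $a_s$ with an absolute error of order $a_s^5$, up to logarithms. The remainder is then still of order $a_s^5$ for $\mbar_s^{\MSb}(\mu)$, but of order $a_s^4$ for $M_s$. Taking $c\propto a_s^{3/4}$ makes the omitted terms in $u$ of order $a_s^6$ and restores order $a_s^5$ for $M_s$.

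\section{Conclusions}

Table~\ref{tab} compares the scheme with other gauge-invariant ways of running the quark mass. The SF accounts exactly for the box but is matched at low order. The X-space and gradient flow schemes are matched at higher order, but in infinite volume. Equation (\ref{final}) includes the box at the highest order now available in infinite volume.

\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\hline
Scheme & Matching known through & Box included in matching\\
\hline
SF \cite{FK,CAMPOS,SW} & $\alpha_s$ & yes\\
Gradient flow \cite{BHW} & $\alpha_s^2$ & no\\
X-space \cite{CM,CJK,TC} & $\alpha_s^4$ & no\\
This work & $\alpha_s^4$ & yes\\
\hline
\end{tabular}
\caption{Conversion of the running quark mass to the $\MSb$ scheme.}
\label{tab}
\end{table}

The number of steps grows like $1/a_s$. Up to logarithms, a truncation error $\epsilon$ therefore requires of order $\epsilon^{-1/5}$ steps, compared with $\epsilon^{-1/2}$ in the SF.

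Any infinite-volume scheme can of course be used if $c$ is small enough, and the issue is how small it must be. A generic correlator divided by its free value has a finite-size term of order $a_sc^4$. Our accuracy would then require $c\propto a_s$, and the number of lattice points at fixed $r/a$ would grow like $a_s^{-4}$. Here it grows like $a_s^{-2}$. For example, with $c^2=2a_s$ the ratio $L/r$ rises only from 2.2 to 4.1 as $a_s$ falls from 0.1 to 0.03. The computed finite-size terms are also small: at $a_s=0.05$ they change the mass by $3\times10^{-6}$ for $c=1/4$ and by $1.5\times10^{-4}$ for $c=1/2$.

The result has three limitations.
\begin{enumerate}
\item We have performed no simulation, so we do not improve the numerical value of the strange quark mass in Refs.~\cite{BRUNO,HPQCD}. The statistical errors and cut-off effects of the scheme remain to be measured, as does the largest $L$ at which massless simulations are practical.
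\item The terms $a_sc^8$, $a_s^2c^6$ and $a_s^3c^4$ have not been computed. They may compete with the known finite-size terms near $c=1/2$. Varying $c$ at fixed $r$ would test this.
\item The series (\ref{Rinf}) has large coefficients. The last known term of $R_\infty^{1/2}$ is about $170\,a_s^4$, which is $10^{-3}$ at $a_s=0.05$. Some non-perturbative running thus remains necessary for per-mille accuracy.
\end{enumerate}

In summary, recursive finite-size scaling for the strange quark mass can be combined with five-loop matching. In the twisted box described here, the only additions to the infinite-volume series are the two constants $p_{2,4}$ and $p_{1,6}$ of Eq.~(\ref{claim}).

\end{document}
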